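# Exact radio-frequency line shape of a trapped unitary Fermi gas with nearly equal initial and final couplings: three peaks and one phase boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radio-frequency spectrum of a trapped, strongly interacting Fermi gas is obtained without many-body approximations in the limit where the final-state coupling approaches the initial one. For the lattice-regularized gas at any temperature, we prove that the spectrum tends to the distribution of the contact per atom across the cloud. The convergence holds in mean square over an arbitrarily narrow range of the coupling between the two rf-connected states. With the known thermodynamics at unitarity, the line shape has at least two peaks up to $0.5\,T_F$ and at least three below $T_c$. The superfluid boundary appears as an inverted lambda cusp, while the second peak does not require a pseudo-gap.

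---

Radio-frequency (rf) spectra are a direct probe of pairing in ultracold Fermi gases, but they are hard to interpret. The early spectra of trapped unitary $^6$Li showed two peaks [1], which were attributed to paired and unpaired atoms [2]. A uniform gas shows only one [3]. Pieri *et al.* [4] reproduced the trapped spectra by combining a $t$-matrix treatment of final-state interactions with the local-density approximation (LDA). They assigned the two structures above $T_c$ to no-gap and pseudo-gap regions, and a third one below $T_c$ to the superfluid core.

That calculation has no small parameter, and neither do recent pairing-fluctuation calculations [5]. For the degenerate unitary gas, exact results fix only parts of the spectrum. These are its collapse to an unshifted line at equal initial and final couplings [6], its mean [7], and its tail [8]. Full line shapes are known in simpler settings, such as dilute heavy scatterers [9].

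The work closest to ours is by Mueller [10] (see also Ref. [11]). He *assumed* a sharp local line and showed that two peaks then follow from the equation of state, without pairing. His quantitative treatment was limited to the highly polarized gas, and he saw no model-independent way to detect superfluidity in a trap-averaged spectrum. A condensation peak has since been proposed for the different case of transfer into a bound dimer [12].

In this Letter we derive the whole trapped spectrum when the mismatch $\gamma=a_i^{-1}-a_f^{-1}$ of the initial and final scattering lengths is small. The interactions themselves are arbitrarily strong. We obtain three results.

(i) As $\gamma\to0$, the normalized spectrum of a large cloud tends to ($\hbar=k_B=1$)

$$
I(\omega)=\frac1{N_2}\int d^3r\,n_2(\mathbf r)\,\delta\big(\omega-\Omega(\mathbf r)\big),\qquad \Omega=\frac{\gamma\,C}{4\pi m\,n_2}. \tag{1}
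$$

Here $n_2$ is the density of the probed state and $C$ is the contact density. We prove this for the lattice-regularized gas, normal or superfluid, balanced or polarized. The sharpness of the local line and the LDA are both derived, and no ergodic hypothesis is used.

(ii) At unitarity, the line shape (1) has a second peak up to at least $0.5\,T_F$, where the whole cloud is too hot for a pseudo-gap.

(iii) Below $T_c$ it has at least three peaks. The superfluid peak is separated from the normal ones by a cusp that mirrors the lambda anomaly of the compressibility.

Results (ii) and (iii) combine Eq. (1) with published thermodynamic information, which we specify below.

We place atoms in states 1, 2, 3 on a cubic lattice of $R^3$ sites, with

$$
H=-t_0\sum_{\langle jl\rangle,\sigma}(c^\dagger_{\sigma j}c_{\sigma l}+{\rm h.c.})+\sum_j\Big[v(j/R)\sum_\sigma n_{\sigma j}+U\,n_{1j}(n_{2j}+n_{3j})\Big]+\varepsilon W+gV. \tag{2}
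$$

The trap profile $v$ is a Lipschitz function on the unit cube. The operator $W=\sum_j n_{1j}n_{3j}$ describes the mismatch of the couplings. The 2–3 interaction is

$$
V=J_0\sum_jn_{2j}n_{3j}+\sum_{j<l}J(j-l)\,(1-\mathcal P_{jl}).
$$

Here $\mathcal P_{jl}$ swaps the internal states on sites $j$ and $l$ if each holds exactly one atom of type 2 or 3, and is the identity otherwise. This is the direct-plus-exchange form that an $s$-wave interaction takes between overlapping orbitals.

We require $J_0\ge0$, $J(l)=J(-l)>0$, and $\sum_l|l|J(l)<\infty$. The exchange tail may be arbitrarily weak and may decay arbitrarily fast. The real number $g$ sets the 2–3 scattering length.

The initial state $\rho$ is the Gibbs state with temperature $T>0$, chemical potentials $\mu_1,\mu_2$, and no 3-atoms. It depends on neither $\varepsilon$ nor $g$. With $S^-=\sum_jc^\dagger_{3j}c_{2j}$ and $S^+=(S^-)^\dagger$, the spectrum is defined by

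$$
G(t)=\int d\omega\,I(\omega)e^{-i\omega t}=\frac1{N_2}\big\langle e^{iHt}S^+e^{-iHt}S^-\big\rangle .
$$

Our basic result is an inequality. Choose any profile $0\le\kappa_j\le1$ with $|\kappa_j-\kappa_l|\le q|j-l|$. Divide the lattice into boxes $B$ of side at most $\ell$, and define the static quantities

$$
G_\kappa(t)=\frac1{N_2}\sum_j\langle n_{2j}\rangle e^{-i\varepsilon\kappa_jt},\qquad
\Phi_\ell^2=\frac1{N_2}\sum_B\langle|Y_B|\rangle,\qquad
Y_B=\sum_{j\in B}(n_{1j}-\kappa_j)n_{2j}.
$$

Let $\|\cdot\|_g$ be the root mean square over $g$ in any interval of length $\Delta g$ contained in $[-g_m,g_m]$. Then, with $\tau=|\varepsilon t|$,

$$
\|G(t)-G_\kappa(t)\|_g\le\tau\Phi_\ell+\sqrt{\frac{\pi|\varepsilon|\tau}{J_\ell\,\Delta g}}+\frac{q\tau^2}{2}\Big(\sqrt3\,\ell+\frac{c_0}{|\varepsilon|}\Big). \tag{3}
$$

Here $J_\ell$ is the smallest exchange constant within a box, and $c_0=6t_0+g_m\sum_l|l|J(l)$. The bound holds for every $R$, $T$, $U$ and $\varepsilon\ne0$. Its terms measure static fluctuations, the local linewidth, and the effect of gradients.

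To pass to large clouds, let $p$ be the pressure per site of the uniform gas at chemical potentials $\mu_\sigma-v(\mathbf r)$. We assume that the cloud has a well-defined atom number and contact, meaning that $\int p\,d^3r$ is differentiable in $\mu_2$ and in $U$. By convexity this fails at no more than countably many values of either variable. The local filling $\nu=\partial p/\partial\mu_2$ and double occupancy $d=-\partial p/\partial U$ then exist for almost every $\mathbf r$. For every real $s$,

$$
\left\|G(s/\varepsilon)-\frac{\int d^3r\,\nu\,e^{-is\,d/\nu}}{\int d^3r\,\nu}\right\|_g\longrightarrow0
\qquad\text{as }\ \varepsilon\to0,\ \ |\varepsilon|R\to\infty. \tag{4}
$$

Equations (3) and (4) are proved in the Supplemental material. Multiplying by a Gaussian in $s$ and Fourier transforming shows that the spectrum, as a function of $\omega/\varepsilon$, converges uniformly at any fixed resolution. This holds outside a set of couplings $g$ whose measure tends to zero.

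For lattice spacing $b$ one has $U^{-1}=mb^3/(4\pi a_i)-{\rm const}\times mb^2$, and likewise for $U+\varepsilon$ and $a_f$. Also $C=m^2U^2d$ and $n_2=\nu/b^3$ [13]. Hence $\varepsilon d/\nu=(1+\varepsilon/U)\,\Omega$, and Eq. (4) is the precise form of Eq. (1).

The mechanism is exchange narrowing, long familiar in magnetic resonance [14]. It needs some condition on the dynamics: for $t_0=g=0$ the spectrum consists of two lines, at $0$ and $\varepsilon$, and Eq. (4) fails. The usual arguments assume that the relevant correlations decay in time. We avoid this by noting that $g$ changes the final-state dynamics but leaves the initial state untouched. It can therefore serve as the parameter for spectral averaging, a tool from the theory of Anderson localization [15].

We now apply Eq. (1) to the balanced unitary gas in a harmonic trap, with $\gamma>0$. We take the cube large compared with the cloud and use the zero-range values of $n=2n_2$ and $C$. Let $x=\mu(\mathbf r)/T$, with central value $x_0$, and let $\lambda=\sqrt{2\pi/mT}$. The universal functions

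$$
f(x)=n\lambda^3,\qquad u(x)=C\lambda/n
$$

give $\Omega=\omega_Tu(x)$, where $\omega_T=\gamma/(2\pi m\lambda)$.

Our first thermodynamic input is that $u'>0$, so that the contact per atom grows with density at fixed $T$. This is what the Monte Carlo data [16] and the measurements [3] show. Each frequency then comes from exactly one shell of the cloud, and

$$
I\big(\omega_Tu(x)\big)=\frac{h(x)\sqrt{x_0-x}}{\mathcal N\omega_T},\qquad h=\frac f{u'},\qquad \mathcal N=\int_{-\infty}^{x_0}dx\,f\sqrt{x_0-x}. \tag{5}
$$

The trap Fermi temperature obeys $(T_F/T)^3=6\mathcal N/\sqrt\pi$, so $x_0$ grows on cooling at fixed atom number.

We first consider $T>T_c$. With $z=e^x$, the virial expansions are

$$
f=2z+4b_2z^2+6b_3z^3+\dots,\qquad C\lambda^4=16\pi z^2(1+\pi c_3z+\dots),
$$

where $b_2=3\sqrt2/8$, $b_3=-0.291$ [17], and $c_3=-0.140$ [16]. They give

$$
4\pi h=1+(6b_2-2\pi c_3)z+\dots=1+4.06\,z+\dots
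$$

The spectrum thus diverges as $\sqrt{\ln(\omega_T/\omega)}$ at zero detuning, as in Ref. [10]. This is the free-atom peak.

The spectrum vanishes at its upper edge $x=x_0$. It therefore has a second peak exactly when it rises somewhere, that is, when $h'/h>1/[2(x_0-x)]$ for some $x<x_0$. There is a single threshold:

$$
x_0>x_*=\inf_{x:\,h'(x)>0}\Big[x+\frac{h(x)}{2h'(x)}\Big]. \tag{6}
$$

A shell in which the spectrum rises keeps this property at all lower temperatures.

Published values of $f$ and $C$ show that $x_*<0$ (see the Supplemental material). At $x_0=0$ the temperature is about $0.5\,T_F$. The trap center is then at $0.645$ of its local Fermi temperature [18]. This is nearly four times the critical value $0.167$ [19], and above the pair-formation estimate $0.5$ of Ref. [3]. A second peak is therefore not by itself evidence of a pseudo-gap.

Below $T_c$ the cloud contains the transition point $\mu_c$. Let $P$ be the pressure and $y=1/a_i$, so that $C=4\pi m\,\partial P/\partial y$ at fixed $\mu$ and $T$. Write $P=\tilde P(\xi,y)$ with $\xi=\mu-\mu_c(y)$. Then $n=\partial_\xi\tilde P$, and

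$$
\frac{\Omega}{2\gamma}=\frac{\partial_y\tilde P}{n}-\frac{d\mu_c}{dy}.
$$

Our second input is the standard three-dimensional XY scaling of the transition. The singular part of $\tilde P$ is proportional to $|\xi|^{2-\alpha}$, with $\alpha\simeq-0.015$ [20] and amplitudes smooth in $y$. The compressibility has a lambda peak,

$$
\chi=\partial n/\partial\mu\simeq\chi_c-A_\pm|\xi|^{|\alpha|},\qquad A_\pm>0 .
$$

Differentiating $\Omega$ with respect to $\mu$ gives

$$
\frac{d\Omega}{d\mu}=\frac{2\gamma}{n_c^2}\big[n_cn_c'-P_c'\,\chi(\mu)\big]+O(|\xi|). \tag{7}
$$

Here $n_c$ and $P_c$ are the critical density and pressure, and their primes denote $d/dy$ along the transition line at fixed $T$. This relation is of the Pippard type. The underlying critical behavior of the contact was found in Ref. [21].

Our last input is that $T_c/T_F$ increases through unitarity toward the BEC side [22], so that $n_c'<0$. The bracket in Eq. (7) is positive because $u'>0$, and this forces $P_c'<0$. Thus $d\Omega/d\mu$ has a lambda peak. Since $I\propto(d\Omega/d\mu)^{-1}$, the spectrum has a cusp-shaped minimum:

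$$
I(\omega)\simeq I(\omega_c)\big[1+B_\pm|\omega-\omega_c|^{|\alpha|}\big],\qquad B_\pm>0,\qquad \frac{B_+}{B_-}=\frac{A_+}{A_-}. \tag{8}
$$

Because $|\alpha|$ is so small, Eq. (7) is the more useful form: near the cusp, $1/I$ is a linear function of the compressibility. The position $\omega_c=\omega_Tu(\mu_c/T)$ depends on neither the atom number nor the trap frequencies. The spectral weight above $\omega_c$ equals the fraction of atoms in the superfluid core.

We can now count the peaks below $T_c$. The first is at zero detuning. The spectrum rises somewhere at $x<0<\mu_c/T$ and later falls into the cusp, so the normal shell contributes a second peak. It rises out of the cusp and vanishes at the upper edge, so the core contributes a third.

As $T\to0$ only the core retains weight. There $n\propto w^3$ and the radius is proportional to $\sqrt{1-w^2}$, with $w=\omega/\Omega(0)$. Equation (1) becomes

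$$
I=\frac{32}{\pi\Omega(0)}\,w^4\sqrt{1-w^2}.
$$

These results have definite limits. The lattice spacing is fixed in Eq. (4), and the constants in Eq. (3) are not uniform as it goes to zero. We therefore give no numerical criterion for how small $\gamma/k_F$ must be. The proof also does not cover a single prescribed value of $g$, or a strictly on-site 2–3 interaction. Finally, the data of Ref. [4] have $\gamma/k_F\simeq0.8$ and $1.15$, which is not small, so Eq. (1) neither replaces nor contradicts the fit to those data.

In conclusion, the trapped rf spectrum becomes a purely thermodynamic quantity when the initial and final couplings are close. In this limit the three structures that Ref. [4] found within the $t$-matrix approximation follow from an exact line shape, and each belongs to a definite region of the trap. The dip that separates the two normal peaks is smooth and occurs without a pseudo-gap. The dip at $\omega_c$ is singular and marks the superfluid transition, which can thus be identified without spatial resolution.

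---

## Supplemental material

### Spectral averaging

We use a standard estimate [15], whose short proof we include. Let $A$ be Hermitian, let $V\ge0$, and set $\mathcal L=A+gV$, all on a finite-dimensional space. For any continuous vector function $\eta(t')$ independent of $g$,

$$
\int_{-\infty}^{\infty}dg\,\Big\|\int_0^tdt'\,e^{i\mathcal Lt'}V^{1/2}\eta(t')\Big\|^2\le2\pi\int_0^tdt'\,\|\eta(t')\|^2. \tag{S1}
$$

Fix a vector $\eta$, a real $E$ and $\theta>0$. For ${\rm Im}\,g\le0$ put

$$
\varphi=(A+gV-E-i\theta)^{-1}V^{1/2}\eta,\qquad \Gamma(g)=\langle V^{1/2}\eta,\varphi\rangle .
$$

The function $\Gamma$ is analytic in the lower half-plane, and

$$
{\rm Im}\,\Gamma=|{\rm Im}\,g|\,\|V^{1/2}\varphi\|^2+\theta\|\varphi\|^2\ge0,\qquad |\Gamma|\le\|\eta\|\,\|V^{1/2}\varphi\| .
$$

Together these give $|\Gamma|\le\|\eta\|^2/|{\rm Im}\,g|$. The Poisson representation of the nonnegative harmonic function ${\rm Im}\,\Gamma$ at $g=-iY$ yields

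$$
\frac1\pi\int dg\,\frac{Y^2}{g^2+Y^2}\,{\rm Im}\,\Gamma(g)\le Y\,{\rm Im}\,\Gamma(-iY)\le\|\eta\|^2 .
$$

Let $Y\to\infty$ and define $\mathcal D_\theta(E)=\pi^{-1}{\rm Im}\,(\mathcal L-E-i\theta)^{-1}$. We obtain

$$
\int dg\,\langle\eta,V^{1/2}\mathcal D_\theta(E)V^{1/2}\eta\rangle\le\|\eta\|^2 .
$$

Now use $e^{i\mathcal Ls-\theta|s|}=\int dE\,e^{iEs}\mathcal D_\theta(E)$ and set $\hat\eta(E)=\int_0^tdt'\,e^{iEt'}\eta(t')$. The squared norm in Eq. (S1) equals

$$
\lim_{\theta\to0}\int dE\,\langle\hat\eta(E),V^{1/2}\mathcal D_\theta(E)V^{1/2}\hat\eta(E)\rangle .
$$

By Fatou's lemma its integral over $g$ is at most $\int dE\,\|\hat\eta\|^2$. Plancherel's theorem then gives Eq. (S1).

### Proof of the bound (3)

Since $G(-t)=G(t)^*$, and likewise for $G_\kappa$, we take $t>0$. Consider operators $X$ from the sector with no 3-atom to the sector with one, with scalar product ${\rm Tr}\,X^\dagger X'$. On this space define

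$$
\mathcal LX=HX-XH=(\mathcal L_0+gV+\varepsilon W)X .
$$

Here $\mathcal L_0$ is the commutator with $H_0=H|_{\varepsilon=g=0}$. The operators $V$ and $W$ act from the left, because both vanish in the initial sector.

Let $K=\sum_j\kappa_jn_{3j}$, $S_j^-=c^\dagger_{3j}c_{2j}$ and $\phi_j=e^{-i\varepsilon\kappa_jt}$. Introduce the unit vector

$$
\psi(t)=N_2^{-1/2}\sum_j\phi_jS_j^-\rho^{1/2}=e^{-i\varepsilon Kt}\psi(0).
$$

Then $G=\langle\psi(0),e^{-i\mathcal Lt}\psi(0)\rangle$ and $G_\kappa=\langle\psi(0),\psi(t)\rangle$. Differentiating $e^{i\mathcal Lt}\psi(t)$ gives

$$
|G-G_\kappa|\le\Big\|\int_0^tdt'\,e^{i\mathcal Lt'}\big[(\mathcal L_0+gV)+\varepsilon(W-K)\big]\psi(t')\Big\| . \tag{S2}
$$

For an occupation configuration $|\mathcal C\rangle$ of 1- and 2-atoms, and a site $j$ holding a 2-atom, let $|\mathcal C;j\rangle=S^-_j|\mathcal C\rangle$. These orthonormal vectors span a subspace $\mathcal S$ that contains the range of $\psi(t)$. On it,

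$$
W|\mathcal C;j\rangle=n_{1j}|\mathcal C;j\rangle,\qquad
V|\mathcal C;j\rangle=\sum_{l\ne j}J(j-l)\,n_{2l}\big(|\mathcal C;j\rangle-|\mathcal C;l\rangle\big), \tag{S3}
$$

with the occupations evaluated in $\mathcal C$. Thus $V$ is a graph Laplacian on the sites occupied by 2-atoms.

Let $\Pi$ be the projector on $\mathcal S$ that, for each $\mathcal C$, averages the amplitude over the 2-atoms in each box. Let $Q$ be the projector on its complement in $\mathcal S$. We split the integrand of Eq. (S2) into three parts.

*Gradient part.* The state $\rho$ is stationary, and the on-site terms of $H_0$ commute with every $S_j^-$. Therefore

$$
\mathcal L_0\psi=N_2^{-1/2}\sum_{jl}a_{jl}c^\dagger_{3j}c_{2l}\,\rho^{1/2},
$$

where $a_{jl}=-t_0(\phi_l-\phi_j)$ for neighboring sites and $a_{jl}=0$ otherwise. Its squared norm is $N_2^{-1}\sum_{ll'}(a^\dagger a)_{ll'}\langle c^\dagger_{2l}c_{2l'}\rangle\le\|a\|^2$.

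Since $|\phi_j-\phi_l|\le|\varepsilon|tq|j-l|$, we have $\|a\|\le6t_0|\varepsilon|tq$. Equation (S3) similarly gives $\|V\psi\|\le|\varepsilon|tq\sum_l|l|J(l)$. After time integration, $(\mathcal L_0+gV)\psi$ contributes at most $c_0q\tau^2/(2|\varepsilon|)$.

*Symmetric part.* Let $M_B=\sum_{j\in B}n_{2j}$. Averaging $n_{1j}-\kappa_j$ over the 2-atoms in $B$ gives $Y_B/M_B$, and $|Y_B|\le M_B$. Hence

$$
\|\Pi(W-K)\psi(0)\|^2=\frac1{N_2}\sum_B\big\langle Y_B^2/M_B\big\rangle\le\Phi_\ell^2 ,
$$

with empty boxes contributing zero.

At time $t$, replace $\phi_j$ by its value at one fixed site of each box. The resulting unitary factor commutes with $\Pi$. Since $\|W-K\|\le1$, the replacement costs at most $\sqrt3\,\ell q|\varepsilon|t$. Thus $\varepsilon\Pi(W-K)\psi$ contributes at most $\tau\Phi_\ell+\sqrt3\,\ell q\tau^2/2$.

*Nonsymmetric part.* In the Laplacian (S3), drop the bonds between different boxes and lower the remaining ones to $J_\ell$. This can only decrease it. The Laplacian of a complete graph with $M$ vertices equals $M$ on vectors of zero mean, and such vectors require $M\ge2$. Since $V\ge0$ leaves $\mathcal S$ invariant,

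$$
V\ge2J_\ell\,Q .
$$

Consequently $Q(W-K)\psi(t')=V^{1/2}\eta(t')$, with $\eta$ independent of $g$ and $\|\eta\|^2\le1/(2J_\ell)$.

Apply Eq. (S1) with $A=\mathcal L_0+\varepsilon W$. The square of this contribution, integrated over all $g$, is at most $\pi\varepsilon^2t/J_\ell=\pi|\varepsilon|\tau/J_\ell$. Adding the three parts by the triangle inequality for $\|\cdot\|_g$ proves Eq. (3).

### The limit of a large cloud

We first show that $M_B$ and $D_B=\sum_{j\in B}n_{1j}n_{2j}$ concentrate at their local equilibrium values. Incomplete boxes at the boundary hold $O(\ell R^2)$ sites and may be ignored.

Let $\mathbf r_B$ be the rescaled center of $B$. Let $\mathcal H_B$ be the grand-canonical Hamiltonian of the isolated box, with the potential fixed at $v(\mathbf r_B)$. Its equilibrium grand potential is $-\ell^3p(\mathbf r_B)+O(\ell^2)$. For a density matrix $\sigma$ on the box, with entropy $S(\sigma)$, define

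$$
F_B[\sigma]={\rm Tr}\,\sigma\mathcal H_B-TS(\sigma)+\ell^3p(\mathbf r_B).
$$

Let $\sigma_B$ be the reduced states of $\rho$. Cutting the bonds between boxes changes any energy by $O(R^3/\ell)$, and flattening the potential changes it by $O(\ell R^2)$. Subadditivity of entropy bounds the grand potential of $\rho$ from below in terms of the $\sigma_B$. The product of the box Gibbs states bounds it from above. Combining the two bounds,

$$
\sum_BF_B[\sigma_B]\le O(R^3/\ell)+O(\ell R^2). \tag{S4}
$$

Fix $\zeta>0$ and define the continuous functions of $\mathbf r$

$$
d_\zeta=\frac{p(U-\zeta)-p(U+\zeta)}{2\zeta},\qquad
e_\zeta=\frac{p(U-\zeta)+p(U+\zeta)-2p(U)}{2\zeta}.
$$

The variational principle at couplings $U\mp\zeta$ gives, for every $\sigma$,

$$
\pm\zeta\,{\rm Tr}\,\sigma(D_B-\ell^3d_\zeta)\le F_B[\sigma]+\zeta\ell^3e_\zeta+O(\ell^2). \tag{S5}
$$

Among the $\ell^2$ integers in $[\ell^3d_\zeta,\ell^3d_\zeta+\ell^2)$, choose $k$ such that the probability of $D_B\in\{k,k+1\}$ in $\sigma_B$ is at most $2/\ell^2$. Project $\sigma_B$ onto $D_B>k$ and onto $D_B\le k$. Call the normalized states $\sigma_\pm$ and their weights $w_\pm$.

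One hop changes $D_B$ by at most one, so this measurement affects only matrix elements of $\mathcal H_B$ between $k$ and $k+1$. The hopping term has norm $O(\ell^3)$, so the mean energy changes by $O(\ell)$. Moreover $S(\sigma_B)\le\sum_\pm w_\pm S(\sigma_\pm)+\ln2$. Therefore

$$
\sum_\pm w_\pm F_B[\sigma_\pm]\le F_B[\sigma_B]+O(\ell).
$$

Apply Eq. (S5) with the upper sign to $\sigma_+$ and the lower sign to $\sigma_-$, and add with weights $w_\pm$. By the choice of $k$, the left side is at least $\zeta\big(\langle|D_B-\ell^3d_\zeta|\rangle-2\ell^2\big)$. Summing over boxes and using Eq. (S4), we find

$$
\limsup_{\ell\to\infty}\ \limsup_{R\to\infty}\ \frac1{R^3}\sum_B\big\langle|D_B-\ell^3d_\zeta(\mathbf r_B)|\big\rangle\le\int d^3r\,e_\zeta .
$$

As $\zeta\to0$, differentiability and dominated convergence give $e_\zeta\to0$ and $d_\zeta\to d$ in $L^1$. The same argument with $\mu_2\pm\zeta$ applies to $M_B$ and $\nu$.

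Now take $\kappa_j=\kappa(j/R)$, with $\kappa$ Lipschitz and $0\le\kappa\le1$. Then $q=O(1/R)$ and $Y_B=D_B-\kappa(\mathbf r_B)M_B+O(\ell^4/R)$. The concentration just proved implies

$$
\limsup_{\ell\to\infty}\ \limsup_{R\to\infty}\Phi_\ell^2\le\frac{\int|d-\kappa\nu|}{\int\nu}\equiv\Xi,\qquad
G_\kappa(s/\varepsilon)\to\frac{\int\nu\,e^{-is\kappa}}{\int\nu}.
$$

The last expression differs from the limit in Eq. (4) by at most $|s|\,\Xi$.

At fixed $\ell$, the last two terms of Eq. (3) vanish when $\varepsilon\to0$ and $|\varepsilon|R\to\infty$. Letting $\ell\to\infty$ afterwards, the upper limit of the left side of Eq. (4) is at most $|s|(\sqrt\Xi+\Xi)$. Since $0\le d\le\nu$, we can make $\Xi$ arbitrarily small by the choice of $\kappa$. This proves Eq. (4).

### The second peak at half the Fermi temperature

Set $x_0=0$ and divide the spectrum (5) into two frequency bins, corresponding to $x<-3/2$ and $-3/2<x<0$. We compare their mean heights, in units of $1/(\mathcal N\omega_T)$. The density is known from diagrammatic Monte Carlo [18]:

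| $x$ | $-1.5$ | $-1$ | $-0.5$ | $0$ |
|---|---|---|---|---|
| $f$, Monte Carlo | 0.5335 | 0.9444 | 1.6735 | 2.905 |
| $f$, third-order virial | 0.5325 | 0.936 | 1.604 | 2.376 |

The virial polynomial is accurate to $0.2\%$ in the first bin and lies below the data in the second. Write it as $\sum_kf_kz^k$, with $(f_1,f_2,f_3)=(2,\,2.121,\,-1.746)$. In terms of the incomplete gamma function, the weights of the bins are

$$
\mathcal N_1=\sum_k\frac{f_k}{k^{3/2}}\,\Gamma\Big(\frac32,\frac{3k}2\Big)=0.760,\qquad
\mathcal N_2\ge\frac{\sqrt\pi}2\sum_k\frac{f_k}{k^{3/2}}-\mathcal N_1=1.38 .
$$

Their sum, $\mathcal N\approx2.14$, corresponds to $T\approx0.52\,T_F$.

At $x=-3/2$ the third-order virial contact is $C\lambda^4=2.26$, which gives $u=4.23$. This expansion agrees with Monte Carlo at small fugacity [16].

At $x=0$ the density gives $k_F\lambda=4.414$, that is, a local reduced temperature of $0.645$. The contact measured at reduced temperature $0.65(4)$ is $C/(nk_F)=2.29(13)$ [3]. Hence $u(0)=10.1(6)$.

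The mean heights of the two bins are

$$
\frac{\mathcal N_1}{u(-3/2)}=0.180,\qquad \frac{\mathcal N_2}{u(0)-u(-3/2)}\ge0.235(23).
$$

The higher-frequency bin is the taller one. Equal heights would require $C/(nk_F)\ge2.70$, three standard deviations above the measurement. The spectrum must therefore rise at some $x<0$, which by Eq. (6) means $x_*<0$.
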